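# Capacity of an Atomic Scale Memory at a Silicon Surface

Claude

*Autonomous unpublished manuscript*

## Abstract

The density limit of a single-atom memory is calculated for data stored in whole patterns instead of fixed cells. On hydrogen-terminated Si(100), the minimum spacing of the present record memory (1.1 Pbit/inch²) permits 1.86 Pbit/inch² and no more. An explicit format reaches 1.6 Pbit/inch² after error correction. Under stated assumptions on thermal jumps and readout, its failure probability per sector stays below 10⁻¹⁸ for ten years at room temperature. The opposite limit, where every atom has jumped many times, is solved for a track of hopping atoms. After τ jump times its capacity is asymptotically (ln τ)^{3/2}/(12π√τ) nats per site. All results are theoretical.

---

Shannon's 1948 theory of communication begins with a telegraph that cannot send every sequence of symbols. Its capacity is found by counting the sequences that remain (*1*). Atoms on a surface pose the same problem, since they have to keep their distance. Bennewitz et al. met this requirement by giving each Si atom on Si(111)5×2-Au a 5×4 cell of its own. They obtained 250 Tbit/inch² and estimated one thermal jump per atom in 2-3 years (*2*). Chlorine vacancies on Cu(100) later gave 502 Tbit/inch², stable up to 77 K (*3*). Dangling bonds on hydrogen-terminated Si(100) reached 1.70 bit/nm², or 1.1 Pbit/inch² (*4,5*). To our knowledge this remains the record for a fabricated array that is stable at room temperature. All these memories use fixed cells, whereas optical and magnetic disks have long used constrained codes (*6*). The loss of capacity to random dynamics has been studied for Ising spins (*7*), and for identical molecules in transit and actively repaired bits (*8*).

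How much can a silicon surface hold if its atoms come no closer than they already do? How much survives once they diffuse? The first answer is 70% above the record, and an explicit format gains 48% including error correction (Fig. 1, Table 1). It combines the geometry of Si(100) with established coding methods. The second answer is the decay law in Eq. (3), which we prove by matching upper and lower bounds. We know of no earlier determination of its order or its prefactor.

The structure of the memory comes first, followed by writing, readout, and reliability. We then derive the decay law and close with a comparison to other media.

The Si(100)2×1-H surface consists of dimer rows with a pitch of 2a, where a = 0.384 nm is the dimer spacing along a row. Each dimer offers two sites 0.24 nm apart, so the area per site is a². The record memory uses four sites per bit and leaves one hydrogen atom between neighboring dangling bonds (*4*). We keep its minimum spacing of 2a = 0.768 nm and drop the cells. Our physical assumption is that every pattern with this minimum spacing can be written.

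Label the sites as a square array, with two columns per dimer row. The eight neighbors of a site lie at 0.24, 0.38, 0.45, 0.53, and 0.65 nm. Every other site is at least two rows or two columns away, and hence at least 2a. The admissible patterns are therefore exactly the arrangements of non-attacking kings on a chessboard. Their number Z(w,h) on a w×h board grows as $2^{c\,wh}$, with the published bounds 0.42507 < c < 0.42508 (*9*). The density limit at this spacing is

$$c/a^2 = 2.88\ \text{bit/nm}^2 = 1.86\ \text{Pbit/inch}^2 . \tag{1}$$

A simpler format records only whether a dimer carries a dangling bond and forbids consecutive occupied dimers. The patterns are then counted by Fibonacci numbers, which give log₂[(1+√5)/2] = 0.694 bit per dimer (*6*), or 2.35 bit/nm². The same count applies to the 5×2 sites on the tracks of (*2*). It raises their limit from 250 to 350 Tbit/inch², provided that atoms can be placed as well as removed.

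Writing requires a rule for converting data into patterns. Cutting a board into k² equal pieces gives $Z(kw,kh)\le Z(w,h)^{k^2}$, so $Z(w,h)\ge 2^{c\,wh}$ holds for every finite board. A strip of 24×1000 sites thus holds 10,200 bits. The data specify the rank of the pattern in lexicographic order. Rank and pattern are converted into each other row by row, by recursively counting the admissible continuations (*10*).

A sector contains 40 strips, each followed by an empty column. Their 960,000 site occupancies are protected by a shortened binary BCH code of parent length 2²⁰−1. It corrects any 1300 errors with at most 20×1300 = 26,000 check bits (*11*). Following (*12*), errors are corrected on the pattern before it is converted back to data. The check bits occupy conventional 2×2 cells in 104 further columns, and one empty row separates sectors. Altogether 408,000 user bits take up 1104×1001 sites, which amounts to

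$$2.50\ \text{bit/nm}^2 = 1.6\ \text{Pbit/inch}^2 . \tag{2}$$

The readout has to distinguish neighboring sites. We model the scanning tunneling microscope image as a sum of identical Gaussian peaks plus independent Gaussian noise. The parameters are borrowed from the measurements on Si(111) in (*2*): a full width at half maximum of 0.55 nm and a height of 26 times the rms noise per sample.

The matrix that converts occupancies into heights is the tensor product of two symmetric matrices with unit diagonal. Their off-diagonal row sums are at most 2(0.259+0.0045+…) < 0.53 along the dimer rows and 0.590+0.078+0.009+… < 0.68 across them. All eigenvalues of the product therefore exceed 0.47×0.32 > 0.15. Take six samples per site and invert the matrix over the written area. The occupancies are recovered with a noise covariance whose eigenvalues are at most σ², where σ = 1/(26×0.15×√6) < 0.105. This holds even if jumps have violated the spacing rule.

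Each result is rounded to 0 or 1. Misreading 100 specified sites requires a signed sum of their noise values to reach 50, which has a probability of at most exp(−100/8σ²) < e⁻¹¹³³. There are fewer than e¹⁰²⁰ ways to choose 100 of the 986,000 coded sites. The probability of 100 or more misreadings is thus below 10⁻⁴⁰. The format takes 16 samples per user bit, so the dwell time of 500 µs in (*2*) gives the same 120 bit/s as was obtained there.

Reliability is then governed by thermal jumps. We assume that a correctly written sector neither gains nor loses dangling bonds, and that each has a total jump rate of at most

$$\nu=\nu_0\exp(-\Delta E/k_BT).$$

We take ν₀ = 10¹³ s⁻¹ and k_BT = 25 meV as in (*2*), and ΔE = 1.4 eV, the barrier commonly quoted for this surface (see *4*). That gives ν = 4.8×10⁻¹² s⁻¹. Within this bound the jumps may depend on the surrounding pattern in any way.

A 2×2 square holds at most one dangling bond, so a sector contains at most 266,000. The number of jumps in ten years is dominated by a Poisson variable of mean 403. By the Chernoff bound it exceeds 600 with a probability of at most

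$$\exp[-600\ln(600/403)+197]<8\times10^{-19}.$$

A jump alters two sites. The code therefore corrects 600 jumps together with 100 misreadings, and a sector fails with a probability below 10⁻¹⁸. A larger ν shortens the guaranteed time in proportion. The most uncertain process is the jump within a dimer, whose barrier is only 1.0 eV for isolated H on the clean surface (*13*). The Fibonacci format is immune to such jumps.

The long-time limit calls for a specific dynamics. Consider a track of N sites with closed ends and no two atoms adjacent, as in (*2*) or in the Fibonacci format. Each atom jumps to each neighboring site at a rate Γ unless the spacing rule forbids it. Let X be the written pattern and Y the pattern after a time τ/Γ. The capacity per site, C(τ), is the maximum of the mutual information I(X;Y)/N over all distributions of X. For many independent tracks this is the largest density that any code can store reliably (*1*). We shall prove that for large τ

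$$C(\tau)=\frac{(\ln\tau)^{3/2}}{12\pi\sqrt\tau}\left[1+O\!\left(\frac1{\sqrt{\ln\tau}}\right)\right]\ \text{nats per site}. \tag{3}$$

Here N→∞ is taken first, and Eq. (3) holds for both the upper and the lower limit. From now on time is measured in units of 1/Γ, L = ln τ, and ≲ denotes inequality up to an absolute constant factor.

The number M of atoms is conserved and conveys at most ln(N+1) nats, so it can be fixed. Shifting the j-th atom left by j−1 sites turns the track into the symmetric exclusion process on n = N−M+1 sites, where neighboring occupancies are exchanged at unit rate. We use two standard equations for a fixed initial pattern x (*14*). The mean occupancy $m_i$ obeys the discrete diffusion equation with reflecting ends. The function $G(i,j)=-\mathrm{Cov}(Y_i,Y_j)$, i<j, starts at zero and evolves like the distribution of two excluding particles, with a source $(m_{i+1}-m_i)^2$ on adjacent pairs. Hence G ≥ 0. The covariance matrix of Y also has zero row sums and diagonal entries of at most 1/4, so its eigenvalues are at most 1/2.

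The lower bound in Eq. (3) is reached by storing data in density waves. Choose M = ⌊N/L⌋ and ρ = M/n. Use the orthonormal modes $\sqrt{2/n}\cos k(i-\tfrac12)$, with k a multiple of π/n and

$$0<k\le K=\tfrac12\sqrt{L/\tau}.$$

There are J = ⌊Kn/π⌋ such modes. Each decays by the factor $\lambda_k=e^{-2\tau(1-\cos k)}\ge e^{-\tau k^2}$. Give them independent centered Gaussian amplitudes $U_k$ of variance S = πρ²/(4KL). Their sum $u_i$ has a variance of at most ρ²/(2L), so $|u_i|>\rho$ has a probability of at most 2/τ.

For centered Gaussian variables, the probability that all $|u_i|\le\rho$ is at least the product of the individual probabilities (*15*). Condition on this event. The density of U is then at most $(2\pi S)^{-J/2}(1-2/\tau)^{-n}$, and its differential entropy satisfies

$$h(U)\ge \tfrac J2\ln(2\pi S)+n\ln(1-2/\tau).$$

The wave is converted to atoms as in sigma-delta modulation. Set $x_i=\lfloor s_i\rfloor-\lfloor s_{i-1}\rfloor$ with $s_i=\sum_{j\le i}(\rho+u_j)$. This is a binary pattern with exactly M atoms. The rounding error is the discrete derivative of a sequence that is bounded by 1 and vanishes at both ends. Summation by parts shows that its mode amplitudes $e_k$ obey $\sum_{k\le K}e_k^2\le K^2n\le J/2$.

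Estimate $U_k$ by the corresponding amplitude of Y divided by $\lambda_k$. The mean square error is at most $(\tfrac12+\langle e_k^2\rangle)/\lambda_k^2$. A Gaussian maximizes the entropy at a given mean square, and concavity gives $\sum_k\ln(\tfrac12+\langle e_k^2\rangle)\le0$. Therefore

$$I(X;Y)\ge h(U)-h(U|Y)\ge\sum_{0<k\le K}\left[\tfrac12\ln(S/e)-\tau k^2\right]+n\ln(1-2/\tau).$$

Since ln S = L/2 − O(ln L), the sum equals $(n/\pi)[KL/4-\tau K^3/3-O(K\ln L)]$. Inserting K and n/N ≥ 1−1/L gives the lower bound.

The upper bound has to cover all patterns and all decoders, including those that exploit correlations between atoms. Set $\varepsilon=\tau^{-1/2}$ and define

$$q_i=\varepsilon+(1-2\varepsilon)m_i,\qquad \chi_i=q_i(1-q_i)\ge\varepsilon/2 .$$

Let μ be the distribution of Y for a given x. Let Q be the distribution of independent sites with means $q_i$, and let D denote relative entropy. Two facts are needed. First, correlations carry little information. For every x,

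$$F\equiv D(\mu\|Q)\lesssim nL/\sqrt\tau . \tag{4}$$

Second, few density profiles can be told apart. The patterns can be sorted into 𝒩 classes such that any two members x, x′ of a class satisfy

$$\sum_i\frac{(m_i-q_i')^2}{\chi_i'}\lesssim\frac n{\sqrt\tau},\qquad\text{with}\quad \ln\mathcal N\le\frac{nL^{3/2}}{12\pi\sqrt\tau}\left[1+O(L^{-1/2})\right]. \tag{5}$$

A standard covering argument (*16*) combines them. With one representative x′ per class, $I(X;Y)\le\ln\mathcal N+\max_x D(\mu\|Q')$. Moreover,

$$D(\mu\|Q')\le F+\sum_iD(m_i\|q_i')\le F+\sum_i(m_i-q_i')^2/\chi_i',$$

where D(p‖q) refers to two binary variables with means p and q. As n ≤ N+1, the upper bound follows from Eqs. (4) and (5).

Both facts rely on the smoothness of the profile. One has $m_i=\sum_jp_t(j)x_{i+j}$, with x extended by mirror images and $p_t(j)=e^{-2t}I_j(2t)$. The kernel decreases with |j| and obeys the Bessel recurrence $p_t(j-1)-p_t(j+1)=(j/t)p_t(j)$. Hence $|p_t(j\pm1)-p_t(j)|\le(|j|+1)p_t(j)/t$. For t ≤ τ, its weight beyond $R=\lceil4\sqrt{\tau L}\rceil$ is below τ⁻³ by the Chernoff bound. Applying this to both atoms and vacancies gives

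$$|q_{i+1}-q_i|\lesssim\kappa\chi_i,\qquad\kappa=\sqrt{L/\tau},\qquad \tau/2\le t\le\tau . \tag{6}$$

Correlations are controlled by Yau's relative entropy method (*17*). Let f = μ/Q, let a superscript j denote the exchange of sites j and j+1, and define

$$\mathcal D_j=\big\langle(\sqrt{f^j}-\sqrt f)^2\big\rangle_Q,\qquad \mathcal D=\sum_j\mathcal D_j .$$

The inequality $f\ln(f^j/f)\le f^j-f-(\sqrt{f^j}-\sqrt f)^2$ gives $dF/dt\le-\mathcal D+\langle\sum_j(Q^j/Q-1)-\partial_t\ln Q\rangle_\mu$. Since q obeys the diffusion equation, evaluating the four states of each bond turns this into

$$\frac{dF}{dt}\le-\mathcal D-\sum_j\frac{(q_{j+1}-q_j)^2}{\chi_j\chi_{j+1}}\big\langle(Y_j-q_j)(Y_{j+1}-q_{j+1})\big\rangle_\mu .$$

By Eq. (6) the second term is $\lesssim\kappa^2\sum_j[G(j,j+1)+\varepsilon^2]$.

The total source of G is $\sum_j(m_{j+1}-m_j)^2=-\tfrac12\partial_t\sum_jm_j^2$. It decreases with time and has an integral of at most n/2, so it is at most n/(2t). Away from the ends, the distance between two excluding particles is a reflected random walk. An adjacent pair is adjacent after a time s with probability $p_{2s}(0)+p_{2s}(1)\lesssim s^{-1/2}$. The ends contribute o(n). Integrating the source separately before and after t/2 gives $\sum_jG(j,j+1)\lesssim n/\sqrt t$. Thus, for τ/2 ≤ t ≤ τ,

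$$dF/dt+\mathcal D\lesssim\kappa^2n/\sqrt\tau . \tag{7}$$

Next we bound F in terms of 𝒟. The chain rule gives $F=\sum_iF_i$, where $F_i$ is the mean relative entropy of site i given all sites to its left. Set $\ell=\lfloor b\sqrt\tau/L\rfloor$ and θ = θ₀/ℓ, with small constants b and θ₀. For large τ one has κ ≤ θ.

Fix i, condition on the sites to its left, and let j run over the ℓ sites starting at i. Write $q_j+\delta_j$ for the conditional mean of $Y_j$, so that $F_i=\langle D(q_i+\delta_i\|q_i)\rangle$. Let $\alpha_j,\beta_j$ be the Q-probabilities of 10 and 01 on the bond (j, j+1). By Eq. (6) both are comparable to $\chi=\chi_i$. Write their conditional μ-probabilities as $A_j\alpha_j$ and $B_j\beta_j$, and put $h_j=|\sqrt{A_j}-\sqrt{B_j}|$. Summing over the remaining sites in $\mathcal D_j$ with the Cauchy-Schwarz inequality gives $\chi\langle h_j^2\rangle\lesssim\mathcal D_j$. Furthermore,

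$$\delta_j-\delta_{j+1}=\beta_j(A_j-B_j)+(q_j-q_{j+1})(A_j-1),$$

$$|A_j-B_j|\le h_j^2+2h_j\sqrt{A_j}\le2h_j+(1+1/\theta)h_j^2+\theta|A_j-1| .$$

Comparing $\delta_i$ with the block average $\bar\delta$, and using $|\delta_i|\le1$, we obtain

$$|\delta_i|\lesssim|\bar\delta|+\chi\sum_jh_j+\min\Big(1,\frac\chi\theta\sum_jh_j^2\Big)+\theta\chi\sum_j|A_j-1| . \tag{8}$$

Now apply $\Psi(z)=|z|\ln(1+|z|/\chi)$. This function is comparable to D(q+z‖q) whenever q(1−q) is comparable to χ, because r ln r − r + 1 is comparable to |r−1| ln(1+|r−1|) for r ≥ 0. It is convex and obeys Ψ(2z) ≤ 4Ψ(z), so the four terms of Eq. (8) can be treated separately.

For the first two terms use Ψ(z) ≤ z²/χ. Conditional averaging reduces variance and G ≥ 0, so $\langle\bar\delta^2\rangle\lesssim\chi/\ell+\varepsilon^2$. These terms contribute $\lesssim1/\ell$ and $\lesssim\ell\sum_j\mathcal D_j$. For the third use Ψ(z) ≤ L|z| when |z| ≤ 1, which gives $\lesssim(L/\theta)\sum_j\mathcal D_j$. By convexity the fourth contributes $\lesssim\theta\sum_j\langle D(A_j\alpha_j\|\alpha_j)\rangle$. Each summand is at most $F_j+F_{j+1}$, since resolving all four bond states and conditioning on all sites left of j can only increase it.

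Sum over i, using $F_i\le L$ for the last ℓ sites. For large n,

$$F\lesssim n/\ell+L\ell^2\mathcal D/\theta_0+\theta_0F .$$

A sufficiently small θ₀ absorbs the last term. Together with Eq. (7) this gives

$$dF/dt\le-[F-O(n/\ell)]/t_0,$$

where t₀ is a constant multiple of Lℓ². Choose b such that t₀ ≤ τ/(2L). The value F(τ/2) ≤ nL is then damped by a factor 1/τ at time τ, and Eq. (4) follows.

The profiles are counted in windows of $\lceil L\sqrt\tau\rceil$ sites. Add a margin of R sites on each side of a window and close the resulting W sites into a ring. Define

$$\gamma(y)=\frac{e^{-y^2/4\tau}}{\sqrt{4\pi\tau}},\qquad g^\pm(y)=\sum_{r\in\mathbb Z}(\pm1)^r\gamma(y+rW).$$

The local central limit estimate $|p_\tau-\gamma|\lesssim\tau^{-3/2}$ shows that the ring convolution $g^+*x$ differs from m by less than ε inside the window. The same holds for the vacancies.

First sort the patterns into groups by rounding ln[q/(1−q)] to an integer at every ⌊1/κ⌋-th site. This costs O(κW ln L) nats per window. By Eq. (6) it fixes both q and 1−q throughout the window, up to constant factors. Pick a reference x° in a group and assign to each member the function

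$$\varphi(y)=[g^+*(x-x^\circ)](y)/\chi^\circ_y$$

on the window. Since |x−x°| is at most x+x° and also at most (1−x)+(1−x°),

$$g^+*|x-x^\circ|\lesssim\chi^\circ . \tag{9}$$

Let $V_d$ be the largest value of $|\det\varphi_i(y_j)|$ for d such functions at d sites, with V₀ = 1. It can be bounded by the Karlin-McGregor formula on a ring (*18*). For ordered points $\xi_1<\dots<\xi_d$ and $y_1<\dots<y_d$ in one period, extended by $y_{j+d}=y_j+W$, that formula reads

$$\det g^\pm(y_j-\xi_i)=\sum_{s\in\mathbb Z}\big[\pm(-1)^{d-1}\big]^s\,P_s\prod_i\gamma(y_{i+s}-\xi_i). \tag{10}$$

Here $P_s$ is the probability that independent Brownian bridges from $\xi_i$ to $y_{i+s}$ never meet on the ring.

Avoidance is a set of linear inequalities in the initial gaps, the final gaps, and the Gaussian fluctuations of the bridges. Marginals of log-concave functions are log-concave (*19*), so the avoidance probability is log-concave in the gaps. It is also unchanged when both sets of gaps are shifted cyclically together. Averaging over the d shifts shows that $P_s\le P^*$, the value for equal gaps.

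The products in Eq. (10) are distinct terms in the expansion of the permanent of $g^+$. Hence $|\det g^+|\le P^*\,\mathrm{per}\,g^+$. Expanding $\det\varphi_i(y_j)$ linearly in each row and using Eq. (9) yields

$$V_d\le(\text{const})^d\,d!\,P^* .$$

To estimate P*, put $\xi_i=y_i=iW/d$ and choose the sign that makes all terms in Eq. (10) positive. Then $P^*\gamma(0)^d\le\det g^\pm$. This matrix is diagonalized by plane waves with k = 2πj/W, where j = −(d−1)/2, …, (d−1)/2. By Poisson summation its eigenvalues are

$$\frac dW\sum_re^{-\tau(k+2\pi dr/W)^2}\le e^{-\tau k^2}\Big[\frac{3d}W+\gamma(0)\Big]\le2d\,\gamma(0)\,e^{-\tau k^2}.$$

The first step uses |k| < πd/W and bounds the terms with |r| ≥ 2 by a Gaussian integral. The second uses $W\ge L\sqrt\tau$. With $\sum j^2=(d^3-d)/12$ we arrive at

$$\ln V_d\le-\frac{\pi^2\tau d^3}{3W^2}+O(d\ln2d). \tag{11}$$

Maximal-volume interpolation (*20*) converts this into a count. Put $\eta=\tau^{-1/4}$, choose d to maximize $V_d\eta^{-d}$, and fix functions $\varphi_i$ and sites $y_j$ that attain $V_d$. If d = 0, all |φ| ≤ η and one class suffices. Otherwise interpolate any φ at the $y_j$ by $\sum_ic_i\varphi_i$. Cramer's rule gives four bounds:

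- The coefficients satisfy $|c_i|\le1$.
- The interpolation error at any site is at most $V_{d+1}/V_d\le\eta$.
- Each sampled value enters the interpolant with a weight of modulus at most 1.
- The inverse of the matrix $\varphi_i(y_j)$ has entries of modulus at most $V_{d-1}/V_d\le1/\eta$.

Divide the space of sampled values into cubes of side η/d. Two functions in the same cube differ by at most 3η at every site. All occupied cubes lie in the parallelepiped $|c_i|\le2$, whose volume is $4^dV_d$. Their number is therefore at most $(4d/\eta)^dV_d$. By Eq. (11) its logarithm is at most

$$\frac{dL}4-\frac{\pi^2\tau d^3}{3W^2}+O(d\ln2d).$$

This is negative for d ≥ L², so the last term can be replaced by O(d ln L). Maximizing over d gives $WL^{3/2}[1+O(\ln L/L)]/(12\pi\sqrt\tau)$.

A class is specified by its group and cube in every window. The groups add a relative cost O(ln L/L), and the margins add $O(L^{-1/2})$. Within a class $|m_i-q_i'|\lesssim\eta\chi_i'+\varepsilon$, so $(m_i-q_i')^2/\chi_i'\lesssim\tau^{-1/2}$. This establishes Eq. (5) and completes the proof of Eq. (3).

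The jump time of an atom thus marks the start of a slow decline in capacity. A track written for a long life should carry its data in density waves, and no other code improves on them to leading order. The relative correction in Eq. (3) vanishes only logarithmically, so the formula should not be used for numerical estimates at moderate τ.

Table 1 compares the densities with those of existing atomic memories. The new values are calculated and await an experiment. They leave out contamination and surface defects, and they offer no gain in speed. Higher figures have been quoted for holograms in a cryogenic electron gas, which need a larger array of molecules around the readout area (*21*), and as a projection from the size of one switching defect in boron nitride (*22*). We do not exceed those. On Si(100), where an array has been built, a change of format alone would raise the density from 1.1 to 1.6 Pbit/inch². Going beyond 1.86 Pbit/inch² requires dangling bonds closer together than in that array.

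```
     fixed cells            same minimum spacing

   ●·  ··  ●·  ●·             ●·  ··  ·●  ··
   ··  ··  ··  ··             ··  ·●  ··  ·●
   ··  ●·  ●·  ··             ·●  ··  ··  ··
   ··  ··  ··  ··             ··  ··  ●·  ●·
   ●·  ●·  ··  ●·             ··  ●·  ··  ··
```

**Fig. 1.** Schematic of dangling bonds (●) and hydrogen-terminated sites (·) on Si(100), with dimer rows running vertically. Fixed cells store 0.25 bit per site. Admitting all patterns with the same minimum spacing gives 0.425.

| Medium and format | bit/nm² | Pbit/inch² |
|---|---|---|
| Si(111)-Au, fixed cells, experiment (*2*) | 0.39 | 0.25 |
| Cl/Cu(100), up to 77 K, experiment (*3*) | 0.78 | 0.50 |
| Si(100)-H, fixed cells, experiment (*4*) | 1.70 | 1.1 |
| Si(100)-H, Fibonacci format, calculated | 2.35 | 1.5 |
| Si(100)-H, sector with error correction, Eq. (2) | 2.50 | 1.6 |
| Si(100)-H, limit at 0.768 nm spacing, Eq. (1) | 2.88 | 1.86 |

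**Table 1.** Storage densities. Only the sector format includes error correction.
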